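# Involutions that become hyperbolic over the function field of a conic, in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a quaternion division algebra with canonical involution $\gamma$, and let $F_Q$ be the function field of its conic. We prove that an algebra with involution, of any degree and any type, becomes hyperbolic over $F_Q$ if and only if it is Witt equivalent to one that contains $(Q,\gamma)$. The factor by which the degree must be enlarged is bounded explicitly in terms of the Schur index. For every $Q$ and every $n$, we construct over an extension field a totally decomposable algebra with involution of degree $2^n$ for which this factor is exactly $n$. It is a division algebra when $n$ is odd.

## 1. Introduction

All fields have characteristic different from $2$. An *algebra with involution* $(A,\sigma)$ over $F$ is a finite-dimensional simple $F$-algebra with an $F$-linear involution whose fixed field in the centre $Z$ is $F$. Thus $\sigma$ is orthogonal, symplectic or unitary. Degree and index are taken over $Z$, and dimensions over $F$.

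Let $Q$ be a quaternion division algebra over $F$, let $C$ be its conic, and put $F_Q=F(C)$. We write $\gamma$ for the canonical involution of any quaternion algebra. If $(A,\sigma)$ contains $(Q,\gamma)$, then it becomes hyperbolic over $F_Q$. The problem is to describe all algebras with involution that do so.

### Previous results

Quéguiner-Mathieu and Tignol [QT1] proved the following for involutions of the first kind.

* If $A_{F_Q}$ is split, an anisotropic $(A,\sigma)$ that is hyperbolic over $F_Q$ contains $(Q,\gamma)$. This rests on the Cassels–Pfister theorem and on a theorem of Dejaiffe [De] and Parimala–Sridharan–Suresh [PSS].
* They solved the problem in degree $4$, and treated orthogonal involutions of degree $8$ by triality.
* For $Q=(a,b)$ over $F=F_0(t,u)((a))((b))$, there is a division algebra of degree $8$ with a totally decomposable orthogonal involution that is hyperbolic over $F_Q$ but does not contain $(Q,\gamma)$ [QT1, Theorem 5.2]. It comes from a minimal quadratic form of Hoffmann and Van Geel [HVG]. Laurent series then give larger examples, including symplectic division algebras of degree $16$.

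Dolphin and Quéguiner-Mathieu [DQ] extended the split and degree $4$ cases to characteristic $2$. Merkurjev and Tignol [MT] proved that $F_Q/F$ is excellent for hermitian forms. Xie [X] and Quéguiner-Mathieu and Tignol [QT2] gave exact sequences relating the Witt groups of $F$, $Q$ and $C$. To my knowledge, no description was available for general $A$.

### New results

Say that $(A',\sigma')$ is *Witt equivalent* to $(A,\sigma)$ if it is adjoint to a hermitian form over $(A,\sigma)$ that is Witt equivalent to $\langle1\rangle$. Define the *length* of a non-hyperbolic $(A,\sigma)$ by
$$
\ell(A,\sigma)=\min\Big\{\frac{\deg A'}{\deg A}\ :\ (A',\sigma')\text{ is Witt equivalent to }(A,\sigma)\text{ and contains }(Q,\gamma)\Big\},
$$
with $\min\emptyset=\infty$. Hyperbolic algebras have length $0$. An anisotropic algebra has length at least $1$, with equality exactly when it contains $(Q,\gamma)$. Put
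$$
\rho(e)=\tfrac12e(e-1),\qquad \tfrac12e(e+1),\qquad e^2
$$
for $\sigma$ orthogonal, symplectic and unitary respectively.

**Theorem A.** *Let $(A,\sigma)$ be an algebra with involution over $F$.*

1. *$(A,\sigma)$ is hyperbolic over $F_Q$ if and only if it is Witt equivalent to an algebra containing $(Q,\gamma)$. More generally, the sequence*
$$W(A\otimes Q,\sigma\otimes\gamma)\xrightarrow{\ \mathrm{Trd}_Q\ } W(A,\sigma)\longrightarrow W\big((A,\sigma)_{F_Q}\big)$$
*is exact.*
2. *If $(A,\sigma)$ is anisotropic and becomes hyperbolic over $F_Q$, there is an integer $n\ge\ell(A,\sigma)$ such that $e=\operatorname{ind}(A\otimes Q^{\otimes n})$ satisfies*
$$2n-1\le\rho(e)\qquad\text{and}\qquad e\le\tfrac12\deg A .$$
*In particular $\ell(A,\sigma)\le 2(\operatorname{ind}A)^2$, whatever the degree of $A$.*

It follows that the degree $8$ example of [QT1] has length $3$. Tensoring cannot increase the length, so the larger examples derived from it have length at most $3$. We show that every positive integer occurs as a length, for every $Q$. *Totally decomposable* means a tensor product of quaternion algebras with involution.

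**Theorem B.** *Let $Q$ be a quaternion division algebra over a field $k$, and let $n\ge1$. In each of the following cases there are an extension $E/k$, with $Q_E$ division, and an anisotropic totally decomposable $(A,\sigma)$ over $E$ with $\ell(A,\sigma)=n$:*

* (a) *$\sigma$ symplectic and $\deg A=2^n$;*
* (b) *$\sigma$ unitary and $\deg A=2^n$;*
* (c) *$\sigma$ orthogonal and $\deg A=2^{n+1}$;*
* (d) *$\sigma$ orthogonal and $\deg A=2^n$, provided $n\ge3$ and $Q$ is the quaternion algebra of [QT1, Theorem 5.2].*

*If $n=2r+1$, then $A$ is a division algebra containing $Q$, and $(A,\sigma)\otimes\operatorname{Ad}(\langle1\rangle\perp s\mathbb H)$ contains $(Q,\gamma)$ if and only if $s\ge r$.*

Here $\operatorname{Ad}(q)$ is the split algebra with the involution adjoint to $q$. Case (d) with $n=3$ is the example of [QT1], which we use to start that case. Cases (a)–(c) do not depend on it.

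Case (a) with $n=3$ lowers the degree of a symplectic division counterexample from $16$ to $8$. This is optimal, by [QT1] or by part (3) of the following corollary.

**Corollary C.** *Let $(A,\sigma)$ be anisotropic and become hyperbolic over $F_Q$. It contains $(Q,\gamma)$ in each of these cases:*

1. *$\sigma$ is orthogonal, $\operatorname{ind}A\le2$ and $\operatorname{ind}(A\otimes Q)\le2$;*
2. *$\sigma$ is unitary and $A$ is split;*
3. *$A$ is a division algebra of degree at most $4$.*

For example, (1) covers all anisotropic orthogonal involutions over number fields.

The proof of Theorem A uses vector bundles on $C$. This method goes back to Arason and Parimala and was developed for hermitian forms in [MT]. The Laurent series arguments in §5 are quantitative versions of [QT1, Theorem 7.1].

## 2. Spaces and length

An $F$-bilinear form $b$ on a right $A$-module is *balanced* if $b(x\alpha,y)=b(x,y\sigma(\alpha))$ for all $\alpha\in A$. An *$A$-space* is a finite-dimensional right $A$-module with a nondegenerate symmetric balanced form.

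Composition with $\mathrm{Tr}_{Z/F}\circ\mathrm{Trd}_A$ identifies nonsingular hermitian forms over $(A,\sigma)$ with $A$-spaces, and it preserves orthogonal complements of submodules. So we may use Witt decomposition, Witt cancellation and hermitian Morita equivalence [Kn, Chapter I]. We recall three facts.

* A space is hyperbolic if and only if it has a *Lagrangian*, that is, a submodule $L=L^\perp$.
* If $W\subset M$ is a totally isotropic submodule, then $M\cong (W^\perp/W)\perp\mathbb H(W)$, where $\mathbb H(W)=W\oplus W^*$.
* A hyperbolic space is determined by its dimension.

An $A$-space is *quaternionic* if it is obtained from a space over $(A\otimes Q,\sigma\otimes\gamma)$ by forgetting the action of $Q$. For a nonzero space, this says that its adjoint algebra with involution contains $(Q,\gamma)$. Forgetting $Q$ induces the first map in Theorem A(1).

If $Q$ is split, it has an idempotent $\varepsilon$ with $\gamma(\varepsilon)=1-\varepsilon$, and $M\varepsilon$ is a Lagrangian of any quaternionic space $M$. Hence quaternionic spaces become hyperbolic over $F_Q$.

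For an $A$-space $V$ put
$$\delta(V)=\min\{\dim M: M\text{ is quaternionic and Witt equivalent to }V\}.$$
Then $\ell(A,\sigma)=\delta(\langle1\rangle)/\dim A$. Morita equivalence preserves Witt equivalence, adjoint algebras and ratios of dimensions. Hence for $V\ne0$,
$$\ell(\operatorname{End}_AV,\operatorname{ad}_b)=\delta(V)/\dim V.\tag{2.1}$$

If $A$ is a division algebra, the spaces Witt equivalent to $\langle1\rangle$ are the $\langle1\rangle\perp s\mathbb H(A)$. So
$$\text{the length of a division algebra is an odd integer or }\infty.\tag{2.2}$$

Over an extension $K/F$ we define $\delta$ and $\ell$ using $Q_K$. They cannot increase under extension of scalars.

## 3. Length as the degree of a Lagrangian bundle

Write $\mathcal O=\mathcal O_C$. Over an algebraic closure $\bar F$ the conic is $\mathbb P^1$, and every vector bundle is a sum of line bundles $\mathcal O(j)$. A bundle on $C$ is *pure of slope $j$* if it becomes a sum of copies of $\mathcal O(j)$. Degrees of bundles and dimensions of cohomology groups may be computed over $\bar F$.

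An *$A$-bundle* is a vector bundle with an $\mathcal O$-linear right action of $A$. Its dual is an $A$-bundle through $\sigma$. If an $A$-bundle carries a nondegenerate symmetric balanced form, a *Lagrangian subbundle* is an $A$-subbundle $\mathcal L=\mathcal L^\perp$. Every Lagrangian of the generic fibre extends to a Lagrangian subbundle by saturation.

Regard $C$ as the variety of $2$-dimensional right ideals of $Q$, and let $\mathcal S\subset Q\otimes\mathcal O$ be the tautological bundle. It is a $Q$-bundle of rank $2$, pure of slope $-1$. Hence $H^0(\mathcal S)=H^1(\mathcal S)=0$. The line bundle $\omega=\Lambda^2\mathcal S$ has degree $-2$, so it is isomorphic to the canonical bundle. Right multiplication by $q\in Q$ has trace $\mathrm{Trd}(q)$ on the fibres of $\mathcal S$, and therefore
$$sq\wedge s'=s\wedge s'\gamma(q).\tag{3.1}$$

**Theorem 3.1.** *For an anisotropic $A$-space $(V,b)$,*
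$$\delta(V)=\min\{-2\deg\mathcal L:\ \mathcal L\subset V\otimes\mathcal O\text{ is a Lagrangian subbundle}\}.$$

*Proof.* The reduced trace $t:\mathcal S\to\mathcal O$ is surjective. Let $\mathcal T$ be its kernel. Cover $C$ by affine open sets $U_0,U_1$, put $U_{01}=U_0\cap U_1$, and choose $s_j\in\mathcal S(U_j)$ with $t(s_j)=1$. The maps $w\mapsto w\wedge s_j$ glue to an isomorphism $\mathcal T\cong\omega$, which sends $s_1-s_0$ to $s_1\wedge s_0$.

The class of $s_1-s_0$ in $H^1(\mathcal T)$ is nonzero, because $H^0(\mathcal S)=0$. Since $\dim H^1(\omega)=1$, there is a linear map
$$\kappa:\omega(U_{01})\to F\quad\text{with}\quad\ker\kappa=\omega(U_0)+\omega(U_1),\qquad\kappa(s_1\wedge s_0)=1.$$

Let $\mathcal L$ be a Lagrangian subbundle, of rank $r=\frac12\dim V$ and degree $-d$. Put $\mathcal G=(V\otimes\mathcal O)/\mathcal L\cong\mathcal L^\vee$, and consider the $A\otimes Q$-module
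$$M=H^0(\mathcal G\otimes\mathcal S).$$
The bundle $V\otimes\mathcal S$ has no cohomology. So $H^1(\mathcal G\otimes\mathcal S)=0$, and the connecting map $\partial:M\to H^1(\mathcal L\otimes\mathcal S)$ is bijective. By Riemann–Roch, $\dim M=2d$.

*Step 1: $M$ is a quaternionic space.* The form $\beta=b\otimes\wedge$ on $V\otimes\mathcal S$ has values in $\omega$. It is nondegenerate and antisymmetric, and it is balanced for $A\otimes Q$ by (3.1). The subbundle $\mathcal L\otimes\mathcal S$ is its own orthogonal.

For $x,y\in M$ choose lifts $x_j,y_j\in V\otimes\mathcal S(U_j)$, and put
$$g(x,y)=\kappa\beta(x_1-x_0,y_0)=\kappa\beta(x_1,y_0).$$
This is the Serre duality pairing of $\partial x$ with $y$. So $g$ is well defined and nondegenerate. It is balanced for $A\otimes Q$ because $\beta$ is. Applying $\kappa$ to the identity $\beta(x_1-x_0,y_1-y_0)=0$ gives
$$g(x,y)=-\kappa\beta(x_0,y_1)=\kappa\beta(y_1,x_0)=g(y,x).$$

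*Step 2: $M$ is Witt equivalent to $V$.* The module $H^0(\mathcal L)$ is a totally isotropic submodule of $V$, so it is zero. Hence $V$ embeds in $H^0(\mathcal G)$, and $H^1(\mathcal G\otimes\mathcal T)=0$ by Serre duality. With $W=H^0(\mathcal G\otimes\mathcal T)$ we get an exact sequence of $A$-modules
$$0\to W\to M\xrightarrow{\ \pi\ }H^0(\mathcal G)\to0,$$
and $\dim W=d-r$ by Riemann–Roch. Let $P=\pi^{-1}(V)$, so that $\dim P=d+r$.

Take $x,y\in P$, with images $v,v'\in V$. As the $U_j$ are affine, we may choose the lifts in the form
$$x_j=v\otimes s_j+u_j,\qquad y_j=v'\otimes s_j+u_j',\qquad u_j,u_j'\in V\otimes\mathcal T(U_j).$$
Since $\mathcal T\wedge\mathcal T=0$ and $s_1-s_0$ is a section of $\mathcal T$,
$$\beta(x_1,y_0)=b(v,v')\,s_1\wedge s_0+\beta(u_1,v'\otimes s_1)+\beta(v\otimes s_0,u_0').$$
The second term is regular on $U_1$ and the third on $U_0$. Thus $g(x,y)=b(v,v')$.

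It follows that $P\subset W^\perp$. Equality holds because $\dim P+\dim W=\dim M$. So $W^\perp/W\cong V$, and $\delta(V)\le2d$.

*Step 3: the reverse inequality.* Let now $M$ be any quaternionic space Witt equivalent to $V$. As $V$ is anisotropic, $V\cong W^\perp/W$ for a totally isotropic $A$-submodule $W\subset M$.

We have $\gamma(\mathcal S)\mathcal S=0$. Hence $\mathcal L_M=M\otimes_Q\gamma(\mathcal S)$ is a Lagrangian subbundle of $M\otimes\mathcal O$. It is pure of slope $-1$, so $-2\deg\mathcal L_M=\dim M$.

Put $\mathcal K=\mathcal L_M\cap(W^\perp\otimes\mathcal O)$. The sheaves $\mathcal L_M/\mathcal K$ and $\mathcal K\cap(W\otimes\mathcal O)$ embed in trivial bundles, so they have degree at most $0$. The image of $\mathcal K$ in $V\otimes\mathcal O$ therefore has degree at least $\deg\mathcal L_M$. Its saturation is a Lagrangian subbundle $\mathcal L$ with $-2\deg\mathcal L\le\dim M$. ∎

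**Proof of Theorem A(1).** We saw in §2 that the composite map is zero. Conversely, let $V$ be anisotropic with $V_{F_Q}$ hyperbolic. Then $V\otimes\mathcal O$ has a Lagrangian subbundle, so $\delta(V)<\infty$ by Theorem 3.1. This proves exactness. The first assertion is the case of the class of $\langle1\rangle$. ∎

## 4. Bounding the length

**Lemma 4.1.** *Let $\mathcal L$ be a nonzero $A$-bundle, and let $-n$ be the least degree of a line bundle summand of $\mathcal L_{\bar F}$. Put $e=\operatorname{ind}(A\otimes Q^{\otimes n})$. Then $\mathcal L$ has a quotient $A$-bundle $\mathcal N$ with $\mathcal N_{\bar F}\cong N\otimes\mathcal O(-n)$, where $N$ is an $A_{\bar F}$-module in which each simple module has multiplicity $e$.*

*Proof.* Put $\mathcal S_j=\omega^{j/2}$ for $j$ even and $\mathcal S_j=\mathcal S\otimes\omega^{(j-1)/2}$ for $j$ odd. This bundle is pure of slope $-j$.

The image of the evaluation map $\operatorname{Hom}(\mathcal S_{n-1},\mathcal L)\otimes\mathcal S_{n-1}\to\mathcal L$ is $A$-stable. Over $\bar F$ it is the sum of the summands of degree greater than $-n$. Dividing by it, we may assume that $\mathcal L$ is pure of slope $-n$.

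The algebra $R=\operatorname{End}\mathcal S_n$ is $F$ for $n$ even and is isomorphic to $Q$ for $n$ odd. The functors $\operatorname{Hom}(\mathcal S_n,-)$ and $-\otimes_R\mathcal S_n$ are inverse equivalences between pure $A$-bundles of slope $-n$ and finite-dimensional right $A\otimes R$-modules. Indeed, the adjunction maps are isomorphisms over $\bar F$.

Let $\mathcal N$ correspond to a simple quotient module. Then $\operatorname{End}_A\mathcal N$ is a division algebra of degree $e$ over $Z$. The isomorphism $\operatorname{End}_{A_{\bar F}}N\cong(\operatorname{End}_A\mathcal N)\otimes_F\bar F$ gives the multiplicities. ∎

**Lemma 4.2.** *Let $\mathcal E$ be an $A$-bundle with a nondegenerate symmetric balanced form. Let $\mathcal N\subset\mathcal E$ be a Lagrangian subbundle of the form described in Lemma 4.1. If $2n-1>\rho(e)$, then $\mathcal E$ has a Lagrangian subbundle of degree greater than $\deg\mathcal N$.*

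*Proof.* Balanced forms on $\mathcal N^\vee$ are the same as $A$-linear maps $\mathcal N^\vee\to\mathcal N$. Let $\mathcal J$ be the bundle of alternating balanced forms on $\mathcal N^\vee$. It is pure of slope $-2n$, and we claim that it has rank $\rho(e)$.

If $\sigma$ is of the first kind, the simple $A_{\bar F}$-module carries a unique nonzero balanced form up to scalars. This form is symmetric if $\sigma$ is orthogonal and alternating if $\sigma$ is symplectic. So a geometric fibre of $\mathcal J$ consists of the alternating, respectively symmetric, $e\times e$ matrices. If $\sigma$ is unitary, a balanced form vanishes on each of the two isotypic components. An alternating one is then given by the pairing between them, which is an arbitrary $e\times e$ matrix. This proves the claim.

Consider the exact sequence $0\to\mathcal N\to\mathcal E\to\mathcal N^\vee\to0$. It has an $A$-linear splitting $\lambda$ on each $U_j$, since $U_j$ is affine and $A$ is separable over $F$. Let $\theta:\mathcal N^\vee\to\mathcal N$ correspond to the form pulled back by $\lambda$. Then $\lambda_j=\lambda-\frac12\theta$ is a splitting with totally isotropic image. Such splittings form a torsor under $\mathcal J$. So $\lambda_1-\lambda_0$ defines a class $\xi\in H^1(\mathcal J)$.

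Multiplication by $\xi$ is an $F$-linear map
$$H^0(\omega^{1-n})\longrightarrow H^1(\mathcal J\otimes\omega^{1-n}).$$
The source has dimension $2n-1$. The target has dimension $\rho(e)$, because $\mathcal J\otimes\omega^{1-n}$ is pure of slope $-2$. Hence $f\xi=0$ for some $f\neq0$.

Write $f(\lambda_1-\lambda_0)=\eta_1-\eta_0$ with $\eta_j\in(\mathcal J\otimes\omega^{1-n})(U_j)$. The maps $f\lambda_j-\eta_j$ glue to an $A$-linear map
$$\mathcal N^\vee\otimes\omega^{n-1}\longrightarrow\mathcal E .$$
At the generic point it is $f$ times the totally isotropic splitting $\lambda_j-f^{-1}\eta_j$. So it is injective, and the saturation of its image is a Lagrangian subbundle. The source is pure of slope $2-n$. The new Lagrangian therefore has degree at least $(2-n)\operatorname{rk}\mathcal N>\deg\mathcal N$. ∎

**Proof of Theorem A(2).** Let $V=\langle1\rangle$. Subbundles of $V\otimes\mathcal O$ have degree at most $0$, so we may choose a Lagrangian subbundle $\mathcal L$ of maximal degree. Let $n$, $e$ and $\mathcal N=\mathcal L/\mathcal L'$ be given by Lemma 4.1. By Theorem 3.1,
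$$\delta(V)=-2\deg\mathcal L\le2n\operatorname{rk}\mathcal L=n\dim A,$$
so $\ell(A,\sigma)\le n$. Also $\operatorname{rk}\mathcal N=e\dim A/\deg A$ is at most $\frac12\dim A$, so $e\le\frac12\deg A$.

Now $\mathcal N$ is a Lagrangian subbundle of $\mathcal E=\mathcal L'^\perp/\mathcal L'$. The preimage in $\mathcal L'^\perp$ of any Lagrangian subbundle of $\mathcal E$ is a Lagrangian subbundle of $V\otimes\mathcal O$. The maximality of $\deg\mathcal L$ and Lemma 4.2 therefore give $2n-1\le\rho(e)$.

The last assertion follows from $\rho(e)\le e^2$ and $e\le2\operatorname{ind}A$. ∎

**Proof of Corollary C.** It suffices to show that $n=1$ in Theorem A(2). In case (1), $\rho(e)\le1$, so $n=1$. In case (2), an even $n$ would give $e=1$ and $2n-1\le1$, which is impossible. In case (3), an even $n$ would give $e=\deg A$, which is also impossible. So in both cases $n$ is odd. As $e\le2$, we have $2n-1\le4$, and $n=1$. ∎

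If $\sigma$ is orthogonal and $A$ is Brauer equivalent to $Q$, no $n\ge1$ satisfies $2n-1\le\rho(e)$. So Theorem A also contains the injectivity theorem of [De] and [PSS].

## 5. Three lemmas

**Lemma 5.1.** *Let $V_1,V_2$ be $A$-spaces over $F$. Over $F((x))$,*
$$\delta(V_1\perp\langle x\rangle V_2)=\delta(V_1)+\delta(V_2),$$
*where the right side is computed over $F$. In particular, extension to $F((x))$ does not change the length.*

*Proof.* We use the unramified case of the hermitian Springer theorem [La]. For an algebra with involution defined over $F$, it says:

* every space over $F((x))$ has the form $M_1\perp\langle x\rangle M_2$ with $M_1,M_2$ defined over $F$;
* this sum is anisotropic if $M_1$ and $M_2$ are, so its Witt class determines the Witt classes of $M_1$ and $M_2$.

Let $M$ be quaternionic and Witt equivalent to $V_1\perp\langle x\rangle V_2$. The first statement, applied to $A\otimes Q$, gives $M\cong M_1\perp\langle x\rangle M_2$ with $M_1,M_2$ quaternionic over $F$. The second, applied to $A$, shows that $M_j$ is Witt equivalent to $V_j$. Hence $\dim M\ge\delta(V_1)+\delta(V_2)$. The other inequality is clear. ∎

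**Lemma 5.2.** *Let $\sigma$ be of the first kind. Let $D$ be either $F((x))(\sqrt x)$ over $F((x))$, or the quaternion algebra $(x,y)$ over $F((x))((y))$, with its standard involution. Then $(A,\sigma)\otimes D$ has the same length as $(A,\sigma)$. It is anisotropic if $(A,\sigma)$ is, and it is a division algebra if $A$ is.*

*Proof.* Tensoring spaces with $D$ shows that the length does not increase.

Forgetting the action of $D$ turns $A\otimes D$-spaces into $A$-spaces over the Laurent series field. It preserves Witt equivalence and quaternionic spaces. It sends $\langle1\rangle$ to a scalar multiple of $\langle1,-x\rangle$, respectively of $\langle1,-x,-y,xy\rangle$. By Lemma 5.1, the value of $\delta$ on this space is $\dim D\cdot\delta(\langle1\rangle)$. So the length does not decrease.

The same space is anisotropic if $\sigma$ is, by Springer's theorem. Finally, $A\otimes D$ is a ring of Laurent series, respectively of iterated twisted Laurent series, over $A$. So it is a division algebra if $A$ is. ∎

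**Lemma 5.3.** *Suppose $\ell(A,\sigma)<\infty$, and suppose that one of the following holds:*

* *$A$ is a division algebra;*
* *$\deg A=2^s$, and $\sigma$ is symplectic, or orthogonal with $s\ge2$.*

*Then there is a quaternionic $A$-space of dimension $2\dim A$ that is hyperbolic as an $A$-space. If $A$ is a division algebra, it contains $Q$.*

*Proof.* Let $A$ be a division algebra. By (2.2), some $A\otimes Q$-module has dimension an odd multiple of $\dim A$. The module $A\otimes Q$ has dimension $4\dim A$. So the dimension of the simple $A\otimes Q$-module divides $\dim A$, and there is an $A\otimes Q$-module $P$ of dimension $\dim A$. The space $\mathbb H(P)$ is as required, and $Q$ embeds in $\operatorname{End}_AP\cong A$.

If $A$ is not a division algebra, there is an $A$-module $U$ of dimension $\frac12\dim A$. The algebra $\operatorname{End}_AU$ has degree $2^{s-1}$. It has an orthogonal involution, and also a symplectic one if $s\ge2$. So it has an involution of the type opposite to that of $\sigma$. By [KMRT, (4.2)], $U$ carries a nonsingular skew-hermitian form, that is, a nondegenerate alternating balanced form $\beta_1$.

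Choose an invertible pure quaternion $i\in Q$. Then $\beta_2(p,q)=\mathrm{Trd}(\gamma(p)iq)$ is a nondegenerate alternating balanced form on $Q$. So $(U\otimes Q,\beta_1\otimes\beta_2)$ is a quaternionic space of dimension $2\dim A$. If $\Lambda\subset Q$ is a $2$-dimensional $F$-subspace that is totally isotropic for $\beta_2$, then $U\otimes\Lambda$ is a Lagrangian $A$-submodule. ∎

## 6. Algebras of every length

We argue by induction on $n$, using an irreducible family of algebras of length at most $n$. One member of the family has length $n-1$, which bounds the generic length from below. Another member has large index, which forces the generic length to be congruent to $n$ modulo $2$.

Fix $Q$ over $k$. Let $H(u,v)$ be the quaternion algebra $(u,v)$ with its canonical involution. Let $H'(u,v)$ be the same algebra with the orthogonal involution $i\mapsto-i$, $j\mapsto j$, where $i^2=u$ and $j^2=v$. Both depend only on the square classes of $u$ and $v$, and $H'(u,1)\cong\operatorname{Ad}\langle1,-u\rangle$.

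Fix $c\in\{1,2\}$. A *standard product with $n$ factors* is an algebra with involution
$$H_1\otimes\dots\otimes H_n,\qquad H_j=H(u_j,v_j)\ \text{ for }j\le c,\qquad H_j=H'(u_j,v_j)\ \text{ for }j>c .$$
It is symplectic if $c=1$ and orthogonal if $c=2$. Let $(\mathrm P_n)$ be the following statement.

> Over some extension of $k$ there is a standard product $(A,\sigma)$ with $n$ factors such that $\ell(A,\sigma)=n$ and $\operatorname{ind}(A\otimes Q^{\otimes(n-1)})=2^n$.

**Proposition 6.1.** *Suppose $c=1$ and $n\ge2$, or $c=2$ and $n\ge4$. Then $(\mathrm P_{n-1})$ implies $(\mathrm P_n)$.*

*Proof.* Call a standard product $(A,\sigma)$ with $n$ factors *admissible* if $\langle1\rangle$ is Witt equivalent to a quaternionic space of dimension exactly $n\dim A$.

*Step 1: two admissible products.* Let $(B,\tau)$ over $K_0$ be given by $(\mathrm P_{n-1})$. Over $K_1=K_0((x))$ put
$$(A_1,\sigma_1)=(B,\tau)\otimes H'(x,1).$$
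This is adjoint to the $B$-space $\langle1,-x\rangle$. By Lemma 5.1 and (2.1),
$$\ell(A_1,\sigma_1)=n-1.\tag{6.1}$$
Thus $\langle1,-x\rangle$ is Witt equivalent to a quaternionic $B$-space of dimension $2(n-1)\dim B$. Adding the space of Lemma 5.3 for $B$ raises this dimension to $2n\dim B$. By Morita equivalence, $(A_1,\sigma_1)$ is admissible.

Over the rational function field $K_2=k(u_2,v_2,\dots,u_n,v_n)$, let $(A_2,\sigma_2)$ be the standard product whose last $n-1$ factors have these parameters, with first factor
$$H_1=(Q,\gamma)\ \text{ if $n$ is odd},\qquad H_1=H(1,1)\ \text{ if $n$ is even}.$$
The algebra $Q\otimes(u_2,v_2)\otimes\dots\otimes(u_n,v_n)$ is a division algebra, as one sees by passing to iterated Laurent series. Hence
$$\operatorname{ind}(A_2\otimes Q^{\otimes(n-1)})=2^n.\tag{6.2}$$
The $A_2$-space $\langle1\rangle$ is quaternionic if $n$ is odd, and Witt equivalent to $0$ if $n$ is even. Adding $\lfloor n/2\rfloor$ copies of the space of Lemma 5.3 shows that $(A_2,\sigma_2)$ is admissible.

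*Step 2: a smooth parameter scheme.* Let $\mathcal A$ be the universal standard product over $T=\mathbb G_{m,k}^{2n}$. Let $T'\to T$ be the twisted Grassmannian of $\mathcal A$-subbundles $W\subset\mathcal A^{n}$ of rank $(n-1)2^{2n-1}$. Then $T'$ is smooth and geometrically connected over $k$. On $T'$ put
$$\mathcal M=\langle1\rangle\perp\mathbb H(W),$$
which has rank $n4^n$. Let $Y\to T'$ be the scheme of homomorphisms of algebras with involution $\iota:(Q,\gamma)\to\operatorname{End}_{\mathcal A}\mathcal M$.

By Witt cancellation, a point of $T(K)$ lifts to $Y(K)$ exactly when its standard product is admissible. So Step 1 gives points $y_1\in Y(K_1)$ and $y_2\in Y(K_2)$.

Étale locally on $T'$, the algebra with involution $\operatorname{End}_{\mathcal A}\mathcal M$ is constant. It is isomorphic to $\operatorname{End}X$, where $X$ is a symplectic space (if $c=1$) or a quadratic space (if $c=2$) of dimension $n2^n$. So $Y\to T'$ is étale locally a product. Let $Y_0$ be its geometric fibre, and let $G$ be the isometry group of $X$.

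A point of $Y_0$ identifies $X$ with the tensor product of a symplectic plane and a space of dimension $n2^{n-1}$. The second factor is quadratic if $c=1$ and symplectic if $c=2$. Over an algebraically closed field such a space exists and is unique up to isometry. So $Y_0$ is nonempty and $G$ acts transitively on its points.

A tangent vector to $Y_0$ at $\iota$ is a derivation $Q\to\operatorname{End}X$ that commutes with the involutions. Since $Q$ is separable, it has the form $q\mapsto[z,\iota(q)]$. The element $-z^*$ gives the same derivation, where $*$ is the adjoint involution. So we may replace $z$ by $\frac12(z-z^*)\in\operatorname{Lie}G$. Thus $Y_0$ has the same tangent spaces as the smooth orbit $(Y_0)_{\rm red}$, and $Y_0$ is smooth. Hence $Y$ is smooth over $k$.

*Step 3: $y_1$ and $y_2$ lie in one geometrically integral open subscheme $Y^+\subset Y$.* If $c=1$, then $G$ is connected. So $Y$ is geometrically connected, and we take $Y^+=Y$.

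Let $c=2$. The *reduced dimension* of a module over a central simple algebra is its dimension divided by the degree of the algebra. At a geometric point of $Y$, write $A$ and $M$ for the fibres of $\mathcal A$ and $\mathcal M$. The Lagrangians of $M$ correspond by Morita equivalence to the maximal totally isotropic subspaces of $X$. They therefore form two connected families, which are exchanged by improper isometries. Two Lagrangians lie in the same family exactly when their intersection has even reduced codimension in each. As $n2^{n-1}$ is even, this means that the intersection has even reduced dimension.

Choose $2$-dimensional right ideals $\mathfrak a\subset Q$ and $\mathfrak b\subset H_1$ at this geometric point. They give Lagrangians
$$L=\iota(\mathfrak a)M\qquad\text{and}\qquad L'=\mathfrak bA\oplus W .$$
The pair $(\mathfrak a,\mathfrak b)$ varies in a product of two conics, which is connected. So the condition that $L$ and $L'$ lie in the same family does not depend on this pair. It defines an open and closed $k$-subscheme $Y^+\subset Y$.

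Conjugating $\iota$ by an improper isometry changes the family of $L$. So each geometric fibre of $Y^+\to T'$ is a single orbit of $SO(X)$. Hence $Y^+$ is smooth and geometrically connected, and therefore geometrically integral.

It remains to check that $y_j\in Y^+$ for $j=1,2$. Let $K'$ be the function field of the conic of $Q$ over $K_j$. We may choose $L$ defined over $K'$. The product of the first $n-1$ factors of $A_j$ has finite length, so its space $\langle1\rangle$ has a Lagrangian $L_0$ over $K'$. Put
$$L''=(L_0\otimes H_n)\oplus W .$$
Over an algebraic closure, $L_0\otimes H_n$ and its intersection with $\mathfrak bA_j$ both have the form $U\otimes H_n$. So both have even reduced dimension, and $L''$ lies in the family of $L'$.

One of $A_j$ and $A_j\otimes Q$ has index at least $8$. So $A_j$ is neither split nor Brauer equivalent to $Q$, and it does not split over $K'$. Every $(A_j)_{K'}$-module thus has even reduced dimension. This applies to $L\cap L''$. Hence $L$, $L''$ and $L'$ lie in one family, and $y_j\in Y^+$.

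*Step 4: specialization.* Let $E=k(Y^+)$, and let $(A,\sigma)$ be the standard product at the generic point. It is admissible, so $\ell(A,\sigma)\le n$.

For $j=1,2$, the point $y_j$ is a smooth rational point of the integral variety $Y^+_{K_j}$. Its completed local ring is a power series ring $K_j[[z_1,\dots,z_d]]$. This gives a $k$-embedding
$$E\hookrightarrow\widehat K_j=K_j((z_1))\cdots((z_d)).$$
Each coordinate of $T$ is a unit in the power series ring, so it equals its value at $y_j$ times a square. Therefore $(A,\sigma)_{\widehat K_j}\cong(A_j,\sigma_j)_{\widehat K_j}$.

Laurent series extensions change neither the index nor, by Lemma 5.1, the length. So (6.1) and (6.2) give
$$n-1\le\ell(A,\sigma)\le n,\qquad\operatorname{ind}(A\otimes Q^{\otimes(n-1)})\ge2^n .$$

*Step 5: parity.* If $n$ is odd, then $\operatorname{ind}A=2^n$, so $A$ is a division algebra. Its length is odd by (2.2), and hence equals $n$.

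If $n$ is even, the $A$-module $W$ has dimension an odd multiple of $\frac12\dim A$. So $\operatorname{ind}A\le2^{n-1}$, which forces
$$\operatorname{ind}(A\otimes Q)=2^n,\qquad\operatorname{ind}A=2^{n-1}.\tag{6.3}$$
The simple $A\otimes Q$-module then has dimension $2^{n+1}\cdot2^n=2\dim A$. So the length is an even integer, and hence equals $n$. ∎

**Proof of Theorem B.** For $c=1$, the algebra $(Q,\gamma)$ satisfies $(\mathrm P_1)$. So $(\mathrm P_n)$ holds for all $n\ge1$.

For $c=2$, take the division algebra of [QT1, Theorem 5.2]. It is a product of three quaternion algebras with involution, of which none or two are symplectic. A product of two orthogonal factors has trivial discriminant, so it is also a product of two symplectic factors [KMRT, (7.3), (15.12)]. Every quaternion algebra with orthogonal involution has the form $H'(u,v)$. So this algebra is a standard product.

Its length is at most $3$ by Theorem A(2), since $\rho(4)=6$. The length is odd by (2.2), and it is not $1$ because the algebra does not contain $(Q,\gamma)$. Thus $(\mathrm P_3)$ holds, and so does $(\mathrm P_n)$ for all $n\ge3$.

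The resulting algebras are division algebras when $n$ is odd, and are then anisotropic. When $n$ is even, (6.3) shows that $A$ is a $2\times2$ matrix algebra over a division algebra. An isotropic involution on it would be hyperbolic and would have length $0$. This proves (a) and (d). Cases (b) and (c) follow from (a) and Lemma 5.2.

In every case $Q_E$ is a division algebra. Otherwise all quaternionic spaces would be hyperbolic, and the length would be $0$ or $\infty$.

Finally let $n=2r+1$. The algebra $(A,\sigma)\otimes\operatorname{Ad}(\langle1\rangle\perp s\mathbb H)$ is adjoint to the $A$-space $\langle1\rangle\perp s\mathbb H(A)$. By the definition of length, this space is quaternionic for $s=r$ and not for $s<r$. Lemma 5.3 shows that it is quaternionic for all $s>r$, and that $A$ contains $Q$. ∎

## 7. Sharpness

The bound of Theorem A(2) is attained for symplectic involutions of degree $4$ (length $2$), unitary involutions of degree $4$ (length $2$), and orthogonal involutions of degree $8$ (length $3$).

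In general, let $\Lambda(s)$ be the supremum of the finite lengths of anisotropic algebras with involution of index at most $2^s$, over all fields and all $Q$. Theorems A and B give
$$s\le\Lambda(s)\le2^{2s+1}.$$
So the length is bounded for each index, and no bound independent of the index exists. The exact order of growth of $\Lambda(s)$ is not determined here.

## References

[De] I. Dejaiffe, *Formes antihermitiennes devenant hyperboliques sur un corps de déploiement*, C. R. Acad. Sci. Paris Sér. I 332 (2001).

[DQ] A. Dolphin and A. Quéguiner-Mathieu, *Symplectic involutions, quadratic pairs and function fields of conics*, arXiv:1604.04733.

[HVG] D. W. Hoffmann and J. Van Geel, *Minimal forms with respect to function fields of conics*, Manuscripta Math. 86 (1995).

[Kn] M.-A. Knus, *Quadratic and Hermitian Forms over Rings*, Grundlehren Math. Wiss. 294, Springer, 1991.

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, *The Book of Involutions*, AMS Colloquium Publications 44, 1998.

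[La] D. W. Larmour, *A Springer theorem for Hermitian forms*, Math. Z. 252 (2006).

[MT] A. Merkurjev and J.-P. Tignol, *Excellence of function fields of conics*, Enseign. Math. 62 (2016), 421–456.

[PSS] R. Parimala, R. Sridharan and V. Suresh, *Hermitian analogue of a theorem of Springer*, J. Algebra 243 (2001).

[QT1] A. Quéguiner-Mathieu and J.-P. Tignol, *Algebras with involution that become hyperbolic over the function field of a conic*, Israel J. Math. 180 (2010). Numbering follows arXiv:0805.4138.

[QT2] A. Quéguiner-Mathieu and J.-P. Tignol, *Witt groups of Severi–Brauer varieties and of function fields of conics*, Épijournal Géom. Algébrique 9 (2025), Article 4.

[X] H. Xie, *Witt groups of smooth projective quadrics*, Adv. Math. 346 (2019).
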